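\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}
\newtheorem{definition}{Definition}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\NP}{\mathit{NP}}
\newcommand{\PNP}{P^{\mathit{NP}}_{||}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}

\title{Ties, Parity, and Intractability in the $(j,k)$-Kemeny Rules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Zwicker's $(j,k)$-Kemeny rule turns ballots with $j$ indifference classes into an outcome with $k$ classes, and is $\NP$-hard for $j,k\geq 3$. How many voters does this hardness require? We answer the question for every fixed $k\geq3$ and every number $n$ of voters. With linear ballots, the winner problem is $\PNP$-complete for each even $n\geq4$, but it is solvable in polynomial time for $n=2$ and for \emph{every fixed odd} $n$. Kemeny's own rule, in contrast, is hard for all $n\geq3$. Both of Zwicker's hardness results, for the purely cyclic case and for the transitive case, hold with four voters. We also settle his conjecture on simple cyclic components: one cycle is tractable, and two are not.
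\end{abstract}

\section{Introduction}

Bartholdi, Tovey, and Trick (1989) proved that Kemeny rankings are $\NP$-hard to compute, and Hemaspaandra, Spakowski, and Vogel (2005) that the winner problem is complete for $\PNP$, polynomial time with parallel access to $\NP$. Few voters are needed. Hardness holds for each even number $n\geq4$ of voters (Dwork et al., 2001) and each odd $n\geq7$ (Bachmeier et al., 2019). Peters (2026) and Madarasi (2026) recently extended it to every $n\geq3$, the latter with $\PNP$-completeness.

Zwicker (2018) placed Kemeny's rule in a larger family. The $(j,k)$-Kemeny rule aggregates weak orders with $j$ indifference classes into a weak order with $k$ classes; the symbol $\LL$ in either position stands for linear orders. The rule solves an ordered partition problem called \emph{max $k$-OP}. Zwicker's main theorem states that this problem is $\NP$-complete for $k\geq3$, even when the majority margins are purely cyclic, and even when majority preference is transitive. His profiles use an unbounded number of voters.

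Does this hardness, too, set in at three voters and persist from then on? It does not. Our central result is that, for each fixed $k\geq3$ and $n$,
\begin{quote}
\emph{the winner problem for $(\LL,k)$-Kemeny with $n$ voters is in $P$ if $n$ is odd or $n=2$, and is $\PNP$-complete otherwise.}
\end{quote}
Thus sorting applicants into three tiers is hard for a committee of four or six, and polynomial for a committee of five or seven. The reason is that an odd committee produces no pairwise ties. We show that, with a bounded number of voters and tiers, every instance without ties can be solved exactly in polynomial time, however large its cyclic component. We know of no earlier classification by number of voters for any fixed $k\geq3$.

Section~\ref{prelim} fixes notation, and Section~\ref{few} develops the properties of small electorates that we need. Section~\ref{op} treats max $k$-OP. Its results, listed in Table~1, appear as Theorem~\ref{hard} (hardness) and Theorem~\ref{easy} (easiness). They also resolve Zwicker's tentative conjecture that $(3,3)$-Kemeny becomes tractable when the cyclic component is a sum of one or two simple cycles. This is true for one cycle and, unless $P=\NP$, false for two.

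\begin{table}[ht]
\centering
\begin{tabular}{|l|l|l|}\hline
\textbf{Special case} & \textbf{Complexity} & \textbf{Theorem}\\ \hline\hline
Fixed even $n\geq4$, purely cyclic, sum of two cycles & $\NP$-complete & \ref{hard}.1\\ \hline
Fixed even $n\geq4$, transitive & $\NP$-complete & \ref{hard}.2\\ \hline
Odd $n$, taken as a parameter & W[1]-hard & \ref{hard}.3\\ \hline
Fixed odd $n$, or fixed $n$ and no ties & $P$ & \ref{easy}.1\\ \hline
$n=2$ & $P$ & \ref{easy}.2\\ \hline
Any $n$, cyclic component a single cycle & $P$ & \ref{easy}.3\\ \hline
\end{tabular}
\caption{Max $k$-OP for $n$ linear ballots and fixed $k\geq3$.}
\end{table}

Section~\ref{rule} derives the classification of the winner problem shown in Table~2. Section~\ref{conn} discusses related work and open questions.

\begin{table}[ht]
\centering
\begin{tabular}{|l|l|l||l|}\hline
\textbf{Voters} & $(j,k)$-Kemeny & $(\LL,k)$-Kemeny & Kemeny (known)\\ \hline\hline
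$n\leq2$ & $P$ & $P$ & $P$\\ \hline
Fixed odd $n\geq3$ & $P$ & $P$ & $\PNP$-complete\\ \hline
Fixed even $n\geq4$ & $P$ & $\PNP$-complete & $\PNP$-complete\\ \hline
Unrestricted & $\PNP$-complete & $\PNP$-complete & $\PNP$-complete\\ \hline
\end{tabular}
\caption{The winner problem, for fixed integers $j,k\geq3$. Zwicker (2018) proved $\NP$-hardness of the first two rules in the last row.}
\end{table}

\section{Preliminaries}\label{prelim}

Let $V$ be a set of $m$ alternatives, also called vertices. A \emph{weighted tournament} is an antisymmetric function $w\colon V\times V\to\mathbb Z$. For sets $A,B$ we write $w(A,B)=\sum_{x\in A,\,y\in B}w(x,y)$; note that $w(A,A)=0$. Distinct vertices $x,y$ are \emph{tied} if $w(x,y)=0$. We call $w$ \emph{transitive} if the relation $w(x,y)>0$ is transitive. A digraph, and in particular a strict partial order, is identified with the weighted tournament that equals $1$ on its arcs, $-1$ on their reversals, and $0$ elsewhere.

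A profile of $n$ ballots \emph{induces} $w=s_1+\dots+s_n$, where $s_i(x,y)$ is $1$, $-1$ or $0$ according as ballot $i$ ranks $x$ above, below, or level with $y$. An odd number of linear ballots produces no ties.

A \emph{basic cycle} is a simple directed cycle. Every $w$ has an orthogonal decomposition $w=w_{\rm cycle}+w_{\rm cocycle}$ into real-valued parts. Here $w_{\rm cycle}$ is a linear combination of basic cycles, and $w_{\rm cocycle}(x,y)=\Gamma(x)-\Gamma(y)$ with $\Gamma(x)=w(x,V)/m$ (see Zwicker, 2018, Section~3). If $w=w_{\rm cycle}$, then $w$ is \emph{purely cyclic}.

Let $2\leq k\leq m$. An \emph{assignment} is a map $f\colon V\to[k]=\{1,\dots,k\}$, whose values are called \emph{levels}. Its \emph{score} is
\[
v(f)=\sum_{f(x)>f(y)}w(x,y)=\sum_{\{x,y\}}w(x,y)\sgn\big(f(x)-f(y)\big).
\]
An \emph{ordered $k$-partition} is an assignment that uses every level.

\begin{definition}
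\emph{Max $k$-OP} asks whether some ordered $k$-partition reaches a given score. The \emph{$(j,k)$-Kemeny rule} selects the ordered $k$-partitions of greatest score for the weighted tournament induced by the ballots. Its \emph{winner problem} asks whether a given alternative has level $k$ in some selected partition.
\end{definition}

Whenever we restrict the number of voters, the ballots are part of the input.

\section{Weighted Tournaments with Few Voters}\label{few}

We begin with what a few voters can do. Call a strict partial order $P$ a \emph{layer} if it is the intersection of two linear orders. Those two orders, used as ballots, induce $2P$. The following facts are standard in this setting (see Dwork et al., 2001; Bachmeier et al., 2019).

\begin{observation}\label{layers}
Layers are closed under disjoint union, under stacking one entirely above another, and under replacing a vertex by a set of mutually incomparable twins. In particular, the empty order is a layer, and so is any disjoint union of complete bipartite digraphs $A\to B$, such as in-stars or out-stars.
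\end{observation}

Indeed, for a disjoint union we concatenate the parts in opposite orders on the two ballots, and for stacking in the same order. Twins are listed consecutively, in opposite orders. The empty layer lets us add two voters without changing $w$.

The next two lemmas describe what a few voters cannot do. In both, $w$ is induced by $n$ linear ballots. Given a nonempty $U\subseteq V$, an integer $q\geq2$ and a ballot, mark every $\lceil |U|/q\rceil$-th member of $U$ on that ballot. The marked vertices, taken as singletons, and the \emph{gaps} around them divide the ballot into at most $2q+1$ intervals. We call these its \emph{$(U,q)$-intervals}. Each gap contains fewer than $|U|/q$ members of $U$.

\begin{lemma}[Short descriptions]\label{bracket}
Let $U$, $q$ and an integer $M\geq0$ be given, and put $\eps=4n/q$. Let $h\colon V\to\mathbb Z$ satisfy $\sum_y|h(y)|\leq M$, and put $H(x)=\sum_y w(x,y)h(y)$. There is a string of $O(nq\log q)$ bits from which, without knowing $h$, one can compute in polynomial time bounds $H^-\leq H\leq H^+$ on $V$ such that:
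\begin{enumerate}
\item $\sum_{x\in U}\big(H^+(x)-H^-(x)\big)\leq\eps M|U|$;
\item if $|h|\leq1$, $h$ vanishes outside $U$, and $M=|U|$, then $H^+(x)-H^-(x)\leq\eps|U|$ for every $x\in V$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $M>0$. Let $H_i(x)=\sum_y s_i(x,y)h(y)\in[-M,M]$. For each $(U,q)$-interval of ballot $i$, the string records the minimum and maximum of $H_i$ on that interval, rounded outward to multiples of $M/q$. Adding the bounds for the $n$ intervals that contain $x$ gives $H^\pm(x)$.

For a marked singleton the two recorded numbers differ by at most $2M/q$. For a gap $I$ they differ by at most $2M/q+2\sum_{y\in I}|h(y)|$, since $s_i(x,y)$ is constant in $x\in I$ when $y\notin I$. Each gap has fewer than $|U|/q$ members of $U$. So each ballot contributes at most $4M|U|/q$ to the sum in part~1, and at most $4|U|/q$ to the difference in part~2.
\end{proof}

The second lemma is the only place where the scarcity of ties is used.

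\begin{lemma}[Unbalanced rectangles]\label{rect}
Suppose each vertex is tied with at most $t$ others, and put $\rho=1/(500n^3)$. Let $A,B\subseteq V$ and $\theta\in\{1,-1\}$ satisfy $|A|\geq2(t+1)$, $B\neq\emptyset$ and $\theta w(A,B)\geq-\rho|A||B|$. Then there are disjoint sets $A'\subseteq A$ and $B'\subseteq B$ with $\theta w(A',B')>\rho|A||B|$.
\end{lemma}

\begin{proof}
Suppose not, and put $R=\rho|A||B|$. For arbitrary $A'\subseteq A$ and $B'\subseteq B$, with intersection $C$, we have
\[
\theta w(A',B')=\theta w(A'\setminus C,B')+\theta w(C,B'\setminus C)\leq2R.
\]
Also $w(A',B')=w(A,B)-w(A\setminus A',B)-w(A',B\setminus B')$, so $\theta w(A',B')\geq-5R$. Hence $|w(A',B')|\leq5R$ for all such $A',B'$.

Take $q=4n^2$, and consider $\sum_{x\in A,\,y\in B}w(x,y)s_i(x,y)$. For each $(A,q)$-interval $I$ of ballot $i$, the terms with $y\in I$ and $x$ above $I$ total at most $5R$, as do those with $y\in I$ and $x$ below $I$. The other nonzero terms have $x$ and $y$ in a common gap. There are at most $|A||B|/q$ of these, each at most $n$. Summing over $i$ gives
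\[
\sum_{x\in A,\,y\in B}w(x,y)^2\leq n\Big(10(2q+1)\rho+\frac nq\Big)|A||B|\leq\Big(120n^3\rho+\frac14\Big)|A||B|<\frac{|A||B|}2.
\]
But for each $y$, at least $|A|-t-1\geq|A|/2$ of the integers $w(x,y)$ are nonzero. This is a contradiction.
\end{proof}

\section{\emph{Max $k$-OP} for a Fixed Electorate}\label{op}

The first two parts of Theorem~\ref{hard} strengthen the two parts of Zwicker's Theorem~1. Theorem~\ref{easy} shows that, unless $P=\NP$, they extend to no other fixed number of voters.

\begin{theorem}\label{hard}
Fix $k\geq3$, and consider max $k$-OP for $n$ linear ballots.
\begin{enumerate}
\item For each fixed even $n\geq4$ it is $\NP$-complete in the purely cyclic case, even when $w=2(\sigma_1+\sigma_2)$ for two given basic cycles $\sigma_1,\sigma_2$.
\item For each fixed even $n\geq4$ it is $\NP$-complete in the transitive case.
\item When $n$ is odd but not fixed, it is $\NP$-complete, and W[1]-hard with parameter $n$.
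\end{enumerate}
\end{theorem}

\begin{theorem}\label{easy}
One can find an optimal ordered $k$-partition, and solve the winner problem:
\begin{enumerate}
\item in time $k^{4k^2(t+1)}\,m^{O(n^5k^8\log(nk))}$, for $n$ linear ballots under which each vertex is tied with at most $t$ others (so in polynomial time for fixed $k$ and fixed odd $n$);
\item in polynomial time for fixed $k$ and two linear ballots;
\item in polynomial time for fixed $k$, when $w_{\rm cycle}$ is a multiple of one basic cycle.
\end{enumerate}
\end{theorem}

Theorem~\ref{easy}.1 has the right general form. Its exponent must depend on $n$ unless $\mathrm{FPT}=\mathrm{W}[1]$, by Theorem~\ref{hard}.3. It must depend on $k$ unless $P=\NP$, since $n=3$, $k=m$ is the problem of Peters (2026) and Madarasi (2026).

We start with Theorem~\ref{hard}.1, which rests on the way a cycle fits into $k$ levels. Arrange the levels around a circle, and truncate the circular distance:
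\[
d(a,b)=\min\{2,\ |a-b|,\ k-|a-b|\}.
\]
This is a metric, of diameter $D=1$ for $k=3$ and $D=2$ for $k\geq4$. We use two kinds of directed cycle, each passing through designated vertices called \emph{hubs}. Their other vertices, the \emph{inner} ones, belong to no other cycle. In a \emph{ring} there are at least two hubs, and consecutive hubs are joined by paths of length $2k$. A \emph{square} is a $4$-cycle with two opposite hubs. The \emph{loss} of a ring of length $\ell$ is $(1-2/k)\ell$ minus its score.

\begin{lemma}[Fitting a cycle into $k$ levels]\label{fit}
Let $k\geq3$.
\begin{enumerate}
\item Rotating the levels modulo $k$ does not change the score of a directed cycle.
\item The loss of a ring is an integer, and is at least $d(f(h),f(h'))$ for any two of its hubs $h,h'$.
\item If all hubs of a ring share a level, the inner vertices can be placed with loss $0$, using every level. If a ring has just two hubs $h,h'$, they can be placed with loss $d(f(h),f(h'))$.
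\item Given the levels of its hubs $h,h'$, the best score of a square is $d(f(h),f(h'))$.\footnote{The square is Zwicker's gadget, and for $k=3$ part 4 follows from his Lemma~1. For $k\geq4$ a square can score $2$, so it no longer counts cut edges, as the extension to $k\geq4$ sketched in his paper would require. The proof here covers all $k\geq3$.}
\end{enumerate}
\end{lemma}

\begin{proof}
The \emph{defect} of an arc $x\to y$ is the $\delta\in\{-1,0,\dots,k-2\}$ congruent to $f(x)-f(y)-1$ modulo $k$. Checking the three possible signs of $f(x)-f(y)$ gives
\[
\sgn\big(f(x)-f(y)\big)-\tfrac2k\big(f(x)-f(y)\big)=\big(1-\tfrac2k\big)-\big(\tfrac{2\delta}k+\mathbf 1_{\delta=-1}\big).
\]
The differences $f(x)-f(y)$ cancel around a cycle. So its score depends only on the defects, which proves part~1, and the loss of a ring is $\sum(2\delta/k+\mathbf 1_{\delta=-1})$. Each summand is nonnegative, and vanishes only for $\delta=0$.

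On a ring, the defects from hub $h$ to hub $h'$ sum to $f(h)-f(h')$ modulo $k$. The sum of all defects is $k\alpha$ for an integer $\alpha$, and the loss is $2\alpha+\beta$, where $\beta$ counts the defects equal to $-1$. If the loss is $0$, all hubs share a level. If it is $1$ and $k\geq4$, the positive defects sum to $k\alpha+\beta=(k-2)\alpha+1\geq0$, which forces $\alpha=0$ and $\beta=1$. The only nonzero defects are then one $1$ and one $-1$, so any two hubs are at distance at most $1$. In all other cases the loss is at least $D$. This proves part~2.

Any defects with the correct sums modulo $k$ between consecutive hubs can be realized. For part~3, take all defects zero if the hubs share a level. Otherwise use one nonzero defect on each of the two paths. These are $1$ and $-1$ at distance $1$, and are positive with sum $k$ at distance $2$.

Finally, the best score of a two-arc path from level $a$ to level $b$ is $2$ if $a-b\geq2$, is $1$ if $a-b=1$, is $-1$ if $(a,b)=(1,k)$, and is $0$ otherwise. Adding the two directions gives part~4.
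\end{proof}

\begin{proof}[Proof of Theorem \ref{hard}.1]
Membership in $\NP$ is clear, here and in the other two parts. We reduce from \emph{vertex cover}. Let $\mathcal G=(W,E)$ be a graph whose smallest vertex covers have size $\nu$.

\emph{An intermediate problem.} Take a variable $z_x\in[k]$ for each $x\in W\cup\{o,\iota\}$, where $o,\iota$ are new symbols. Write $d_{xy}=d(z_x,z_y)$ and $C=6|E|+2|W|+1$, and define
\[
\Phi(z)=\sum_{xy\in E}(d_{xy}+d_{xo}+d_{yo})-\sum_{x\in W}d_{xo}
+C\Big[d_{o\iota}-\sum_{x\in W}(d_{ox}+d_{x\iota}-d_{o\iota})\Big].
\]
The bracket is at most $D$. Equality holds exactly when $d_{o\iota}=D$ and each $z_x$ lies in $J=\{a: d(z_o,a)+d(a,z_\iota)=D\}$. By the choice of $C$, every maximizer satisfies these conditions.

The set $J$ then consists of $z_o$, $z_\iota$ and, if $D=2$, their common neighbors on the circle. There are two common neighbors only when $k=4$, and they are then at distance $2$. So $J$ embeds isometrically in the cube $\{0,1\}^D$, with $z_o$ sent to the zero vector and $z_\iota$ to the all-ones vector. Each coordinate picks out a set $S\subseteq W$, and contributes
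\[
2\,|\{e\in E: e\cap S\neq\emptyset\}|-|S|
\]
to the first two sums. Adding to $S$ an endpoint of an uncovered edge increases this quantity, so it is maximized exactly by the minimum vertex covers. Conversely, any $S$ occurs in all coordinates at once if we put $z_x=z_\iota$ on $S$ and $z_x=z_o$ on $W\setminus S$. Therefore $\max\Phi=D(C+2|E|-\nu)$, and for $p\in W$,
\begin{equation}\label{member}
\text{some maximizer has }z_p=z_\iota\iff p\text{ lies in a minimum vertex cover.}
\end{equation}

\emph{The digraph.} Write $\Phi$ as a sum of polynomially many terms $\pm d_{xy}$. Suppose $x$ occurs in $r_x-1$ terms. Give it $r_x$ hubs called \emph{terminals}: one for each occurrence, and a spare $x^*$. Give it also an array of further hubs, with $r_x$ rows and $2r_x$ columns. Run a ring through each column. Run a ring through each row together with one terminal, using a different terminal for each row. Finally, join the two terminals of each term $+d_{xy}$ by a square, and those of each term $-d_{xy}$ by a ring. Let $\mathcal H$ be the union of these cycles, and let $K$ be $1-2/k$ times the total length of the rings.

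Given an assignment $f$, let $z_x$ be the level of the hubs in a column of $x$ with loss $0$; if there is no such column, choose $z_x$ arbitrarily. The rows and columns of $x$ together lose at least $\sum_h d(f(h),z_x)$, summed over the terminals $h$ of $x$. In the first case this is Lemma~\ref{fit}.2 applied to each row, and in the second the columns alone lose at least $2r_x$. The cycle for a term $\pm d_{xy}$ with terminals $h,h'$ scores, beyond its share of $K$, at most
\[
\pm d(f(h),f(h'))\leq\pm d_{xy}+d(f(h),z_x)+d(f(h'),z_y).
\]
So the score of $f$ on $\mathcal H$ is at most $K+\Phi(z)-\sum_x d(f(x^*),z_x)$.

Conversely, given $z$, put all hubs of $x$ at level $z_x$. Lemma~\ref{fit} extends this to an ordered $k$-partition of score $K+\Phi(z)$. Hence the optimal score is $K+D(C+2|E|-\nu)$, and vertex cover reduces to max $k$-OP for $w=2\mathcal H$. Moreover,
\begin{equation}\label{spares}
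\text{the vectors $(f(x^*))_x$ given by optimal $f$ are exactly the maximizers of $\Phi$.}
\end{equation}

\emph{Four voters.} All paths between consecutive hubs have even length. Call an inner vertex \emph{odd} if its distance from the preceding hub is odd. Each arc has exactly one odd end. The arcs entering odd vertices form disjoint out-stars, and those leaving odd vertices form disjoint in-stars. So $\mathcal H$ is a sum of two layers, and $2\mathcal H$ is induced by $n$ linear ballots for each even $n\geq4$.

\emph{Two cycles.} List the cycles of the construction as $C_1,\dots,C_R$. Cut each $C_i$ at two inner vertices $a_i,b_i$ into a red path from $a_i$ to $b_i$ and a blue path from $b_i$ to $a_i$, as follows. In a column, all hubs go on the blue path. In the cycle for a term, one terminal goes on each path. In a row, the array hubs go on the red path, and the terminal takes the color it did not receive from its term (either color, for a spare). The red paths are then pairwise disjoint, and so are the blue paths. Join the red paths by arcs $b_i\to a_{i+1}$, and the blue paths by arcs $a_{i+1}\to b_i$, with indices modulo $R$. This gives two basic cycles $\sigma_1,\sigma_2$. The new arcs cancel, so $\sigma_1+\sigma_2=\mathcal H$.
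\end{proof}

Zwicker's transitive instances have no ties. By Theorem~\ref{easy}.1, such instances are easy when the number of voters is bounded, so the transitive case needs a different construction.

\begin{proof}[Proof of Theorem \ref{hard}.2]
First let $k=3$. We reduce from \emph{max cut} in cubic graphs, which is $\NP$-complete (Yannakakis, 1978). Let $\mathcal G=(W,E)$ be cubic. For each ordered pair $e=(u,u')$ of adjacent vertices take ten classes of twins, of sizes
\begin{gather*}
|T|=|B|=N+5,\qquad |T'|=|B'|=N-8,\qquad |M|=|M'|=2N,\\
|X|=|Y|=2,\qquad |X'|=|Y'|=4.
\end{gather*}
We write the subscript $e$ only when needed, and call the first six classes \emph{large}. Define two layers, using Observation~\ref{layers}.
\begin{itemize}
\item $P_1$ is the disjoint union, over all $e$, of the intersection of the descending orders
\[
T\,X\,T'\,M\,Y'\,X'\,M'\,B'\,Y\,B\qquad\text{and}\qquad T'\,T\,M\,X\,Y'\,X'\,Y\,M'\,B\,B'.
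\]
\item $P_2$ is the disjoint union of the chains $T'>M>Y'$ and $X'>M'>B'$ for all $e$, and of one more component for each $u\in W$. In that component, the three chains $T_e>X_e$ with $e$ leaving $u$ are stacked above the three chains $Y_{e'}>B_{e'}$ with $e'$ entering $u$.
\end{itemize}
The weights $2(P_1+P_2)$ are induced by any even number $n\geq4$ of voters. We compute with $P_1+P_2$. The only arcs of $P_2$ outside $P_1$ are the \emph{cross arcs} from $T_e\cup X_e$ to $Y_{e'}\cup B_{e'}$. No arc enters $T_e\cup X_e$ from outside, and none leaves $Y_{e'}\cup B_{e'}$. Composing a cross arc with another arc therefore gives a cross arc, so the weights are transitive.

Twins contribute independently to the score, so some optimal assignment is constant on each class. We may also put the sources $T,T'$ at level $3$ and the sinks $B,B'$ at level $1$. Consider only such assignments. Their scores are polynomials in $N$ of degree at most two, with integer coefficients of size $O(|E|)$. Taking $N$ to be a large enough constant multiple of $|E|$, we may compare them coefficient by coefficient, starting from the leading one.

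In the coefficient of $N^2$, the arcs from $T\cup T'$ to $M$ carry total weight $6$, as do those from $M'$ to $B\cup B'$. The arcs from $T\cup T'$ to $M'$, from $M$ to $M'$, and from $M$ to $B\cup B'$ carry $4$ each. Putting $M$ and $M'$ at level $2$ forfeits $4$ of this weight, and every other choice forfeits at least $6$. So both go to level $2$.

Raising a vertex by one level gains its total weight against the two levels involved. Against the large classes at levels $1$ and $2$, a vertex of $X$ or $X'$ has weight at least $2N$. Against those at levels $2$ and $3$, it has weight
\begin{equation}\label{fields}
-2|T|+|M'|=-10\quad\text{for }X,\qquad -|T|-|T'|-|M|+2|M'|=3\quad\text{for }X'.
\end{equation}
So the coefficient of $N$ confines $X,X'$ to levels $2$ and $3$. The construction is symmetric under reversing all arcs, levels and pairs $e$ while exchanging $T,T',M,X,X'$ with $B,B',M',Y,Y'$. Hence $Y,Y'$ are confined to levels $1$ and $2$.

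Give these four classes variables $x_e,x'_e,y_e,y'_e$, equal to $1$ at level $2$ and $-1$ otherwise. Two classes with the same pair of available levels contribute an affine function of their variables. A class of type $X$ or $X'$ with variable $x$, having total weight $\lambda$ against a class of type $Y$ or $Y'$ with variable $y$, contributes $\lambda\big(1-(1+x)(1+y)/4\big)$.

All linear terms of the score cancel. To see this, average the gain from raising a vertex from level $2$ to level $3$ over all values of the other variables. Classes of types $X,X'$ count in full, and those of types $Y,Y'$ count by half. For a vertex of $X$ these classes give $4+(4+2+6)/2=10$, and for a vertex of $X'$ they give $-2+(-4+2)/2=-3$. This offsets (\ref{fields}) exactly, and symmetry handles $Y$ and $Y'$. Up to a computable constant, the score is therefore
\[
\sum_e\big(4x'_ey'_e-2x_ey'_e-2x'_ey_e-x_ey_e\big)\;-\;\sum_{u\in W}\ \sum_{e\text{ leaving }u}\ \sum_{e'\text{ entering }u}x_ey_{e'}.
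\]
Maximizing over $x'_e,y'_e$ turns the summand for $e$ into $6+x_ey_e$.

For a fixed $u$, consider the six numbers $x_e$ and $-y_{e'}$ in its double sum. If they are not all equal, at least three of the nine pairs $(x_e,-y_{e'})$ disagree, since $K_{3,3}$ is $3$-edge-connected. Changing at most three signs makes them all equal. This gains at least $6$ in that double sum and loses at most $6$ elsewhere. So we may assume that the six numbers have a common value $\xi_u$. Up to a constant, what remains is $-\sum_{e=(u,u')}\xi_u\xi_{u'}$, which is four times the size of the cut defined by $\xi$, minus $2|E|$. These assignments use all three levels, so the reduction for $k=3$ is complete.

For $k>3$, follow Zwicker in adding dummies. In $P_1$, stack a chain of $k-3$ twin classes above all old vertices, each of size greater than twice the total weight of the old instance. Transitivity is preserved. In an optimal assignment every new arc descends, which leaves three levels for the old vertices.
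\end{proof}

\begin{proof}[Proof of Theorem \ref{hard}.3]
In \emph{multicolored clique}, a graph is given with a partition into $r$ independent sets, and we ask whether it has a clique of size $r$. This is $\NP$-complete, and W[1]-hard with parameter $r$ (see Cygan et al., 2015). Let $\Omega$ be the set of all vertices and edges. It falls into $g=r+\binom r2$ \emph{groups}: the $r$ parts, and the edge sets between pairs of parts. Adding an isolated vertex if necessary, assume $|\Omega|=2h+1$. Put $K=6g^2+1$ and $N=K|\Omega|$.

The alternatives are two copies $X,Y$ of $\Omega$, and sets $Z_1,\dots,Z_k$ of size $N$. Three ballots list these blocks in the order $Z_k,\dots,Z_3,X,Z_2,Y,Z_1$. Within $X$, and within $Y$, they put element $i\in\{0,\dots,2h\}$ at positions $i$, $(i+h)\bmod(2h+1)$, and $3h$ minus the sum of those two. The third positions are also a permutation of $0,\dots,2h$. Since the positions of each element sum to $3h$, we get $w(x,X)=w(y,Y)=0$ for $x\in X$ and $y\in Y$.

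Add $6k$ copies of the layer $Z_k>\dots>Z_1$, raising the margins between these sets to $12k+3$. Add further layers to obtain
\[
w(x_\omega,y_{\omega'})=\begin{cases}
-K&\text{if }\omega=\omega',\\
K&\text{if $\omega\neq\omega'$ lie in the same group},\\
1&\text{if $\omega$ is an endpoint of the edge $\omega'$},\\
3&\text{otherwise.}
\end{cases}
\]
This takes $(K-3)/2$ layers joining corresponding groups, $K$ copies of the matching $y_\omega\to x_\omega$, and two star forests for the endpoints. The number of voters is odd and is $O(r^4)$.

In an optimal assignment each $Z_i$ lies at level $i$. Suppose instead that $\mu>0$ of their members are misplaced. A random choice of one member from each $Z_i$ includes a misplaced one with probability at least $\mu/(kN)$, and then includes an arc that fails to descend. Each arc between different sets $Z_i$ is chosen with probability $1/N^2$, so at least $\mu N/k$ of them fail. Restoring the $\mu$ vertices gains more than $12\mu N$ on these arcs. It affects at most $2\mu N$ other pairs and loses at most $6$ on each, so the score increases.

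Against the $Z_i$, a vertex of $X$ now earns the same at levels $2$ and $3$, and at least $6N$ less elsewhere. Its pairs within $X\cup Y$ can make a difference of at most $4K|\Omega|=4N$. So $X$ lies in levels $2$ and $3$, and likewise $Y$ lies in levels $1$ and $2$. Let $S\subseteq X$ and $S'\subseteq Y$ be the parts at level $2$. Pairs within $X$ contribute $w(X\setminus S,X)=0$, and similarly for $Y$. The score is thus a constant minus $w(S,S')$.

A group with $\alpha$ members in $S$ and $\beta$ in $S'$ contributes at most $K(2\min\{\alpha,\beta\}-\alpha\beta)$ to $-w(S,S')$. Its contribution is positive only when $S$ and $S'$ choose the same single element, and it then equals $K$. Pairs from different groups contribute negatively. To reach
\[
gK-3g(g-1)+2r(r-1),
\]
which exceeds $(g-1)K$, we must therefore choose one element from each group. The value is then $gK-3g(g-1)$ plus twice the number of incidences between chosen vertices and chosen edges. That number reaches $r(r-1)$ exactly when the chosen elements form a clique.
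\end{proof}

We turn to Theorem~\ref{easy}. In its first two parts we optimize over assignments in which one specified vertex is \emph{pinned} to each level. Trying the at most $m^k$ ways of pinning yields an optimal ordered $k$-partition. An alternative wins exactly when the optimum is attained with that alternative pinned to level $k$.

The algorithm for Theorem~\ref{easy}.1 keeps two kinds of knowledge about an unknown optimal assignment. It has a list of possible levels for each vertex, and an estimate of what each vertex would gain by changing level. If many vertices have a clear preference between two levels, the lists shrink. Otherwise many vertices can be moved almost for free. Lemma~\ref{rect} shows that this constrains almost all other vertices, since a joint move would improve the score, and that lets us halve the error of the estimate. So logarithmically many rounds suffice. By Lemma~\ref{bracket}, the number of bits guessed per round does not depend on $m$.

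\begin{proof}[Proof of Theorem \ref{easy}.1]
Let $L_0(x)$ be the set of levels allowed for $x$: a singleton if $x$ is pinned, and $[k]$ otherwise. Among the optimal assignments that respect these lists, fix one, $f$, with $\sum_x f(x)$ as large as possible. Define
\[
F_x(c)=\sum_y w(x,y)\sgn(c-f(y)),\qquad \phi_{ab}(c)=\sgn(b-c)-\sgn(a-c).
\]
Moving $x$ alone to level $c$ changes the score by $F_x(c)-F_x(f(x))$. Hence
\begin{equation}\label{local}
F_x(c)\leq F_x(f(x))\text{ for }c\in L_0(x),\text{ strictly if }c>f(x).
\end{equation}
Any two values of $\phi_{ab}$ differ by at most $2$, and
\begin{equation}\label{diff}
F_x(b)-F_x(a)=\sum_y w(x,y)\,\phi_{ab}(f(y)).
\end{equation}
Now let $A'\subseteq f^{-1}(a)$ and $B'\subseteq f^{-1}(c)$ be disjoint. Moving $A'$ to level $b$ and $B'$ to level $c'$ changes the score by
\begin{equation}\label{move}
\sum_{x\in A'}\big(F_x(b)-F_x(a)\big)+\sum_{y\in B'}\big(F_y(c')-F_y(c)\big)+\big(\phi_{ab}(c')-\phi_{ab}(c)\big)\,w(A',B').
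\end{equation}
Indeed, a pair inside $A'$, or inside $B'$, scores zero before and after the move, and its two appearances in the sums cancel. The last term is the correction for pairs in $A'\times B'$.

We describe a procedure that makes guesses, and that finds $f$ when the guesses are right. Put
\[
\rho=\frac1{500n^3},\qquad \eps=\frac{\rho}{9k^4},\qquad q=\frac{4n}{\eps}=18000\,n^4k^4.
\]
The procedure keeps lists $L(x)\subseteq L_0(x)$. For each ordered pair of levels $a\neq b$, it also keeps a function $g_{ab}\colon V\to\phi_{ab}([k])$ and an integer $\tau_{ab}\geq0$. Right guesses will preserve two invariants:
\begin{itemize}
\item[(I)] $f(x)\in L(x)$ for every $x$;
\item[(II)] $g_{ab}(y)\neq\phi_{ab}(f(y))$ for at most $\tau_{ab}$ vertices $y$.
\end{itemize}
Initially $L=L_0$, each $g_{ab}$ is arbitrary, and $\tau_{ab}=m$.

At the start of a round let $U=\{x:|L(x)|\geq2\}$ and $u=|U|$; these stay fixed during the round. If $u<4k^2(t+1)$, guess $f$ on $U$ and stop. Otherwise guess levels $a\neq b$ such that at least $u/k^2$ vertices $x\in U$ have $f(x)=a$ and $b\in L(x)$. Such levels exist by (I) and the pigeonhole principle. Write $\phi,g,\tau$ for $\phi_{ab},g_{ab},\tau_{ab}$, and take the following steps.

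\emph{Step 1: remove clearly inferior levels.} The values of $f$ outside $U$ are known. For each level $c$, apply Lemma~\ref{bracket}.2 with $h(x)=\sgn(c-f(x))$ on $U$. Guessing the strings gives bounds $F^-_y(c)\leq F_y(c)\leq F^+_y(c)$, at most $\eps u$ apart, for all $y$. Delete $c'$ from $L(y)$ whenever $F_y^+(c')<F_y^-(c)$ for some $c\in L(y)$. By (\ref{local}), $f(y)$ survives. For a surviving $c'$ we have $F_y^+(c')\geq F_y^-(f(y))$, and so
\begin{equation}\label{coarse}
0\leq F_y(f(y))-F_y(c')\leq2\eps u\qquad\text{for all }c'\in L(y).
\end{equation}

\emph{Step 2: compare $a$ with $b$.} Put $G_x=F_x(b)-F_x(a)$. By (\ref{diff}), $G_x$ is the known quantity $\sum_y w(x,y)g(y)$ plus $\sum_y w(x,y)h(y)$, where $h=\phi\circ f-g$. By (II), $\sum_y|h(y)|\leq2\tau$. Guessing the string of Lemma~\ref{bracket}.1 gives bounds $G_x^-\leq G_x\leq G_x^+$ with
\[
\sum_{x\in U}(G_x^+-G_x^-)\leq2\eps\tau u.
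\]
For each $x$ with $a,b\in L(x)$, delete $b$ if $G_x^+<0$, or if $G_x^+=0$ and $b<a$. By (\ref{local}), this preserves (I).

If Steps 1 and 2 deleted at least $u/(2k^2)$ entries, the round ends. Otherwise the set
\[
A=\{x\in U: f(x)=a\text{ and }b\in L(x)\}
\]
has size at least $u/(2k^2)\geq2(t+1)$. Each $x\in A$ has $G_x\leq0\leq G_x^+$. The first inequality is strict if $b>a$, and the second is strict if $b<a$. It follows that $\tau\geq1$, and that
\begin{equation}\label{fine}
\sum_{x\in A}|G_x|\leq2\eps\tau u.
\end{equation}

\emph{Step 3: halve $\tau$.} Apply Lemma~\ref{bracket}.2 to $h=-\mathbf 1_A$. Guessing the string gives numbers $H^+(y)$ with $w(A,y)\leq H^+(y)\leq w(A,y)+\eps u$. Define
\[
g'(y)=\begin{cases}\max\{\phi(c):c\in L(y)\}&\text{if }H^+(y)\geq0,\\
\min\{\phi(c):c\in L(y)\}&\text{if }H^+(y)<0.\end{cases}
\]
Replace $g_{ab}$ by $g'$ and $\tau_{ab}$ by $\lfloor\tau/2\rfloor$, and end the round.

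We must show that Step 3 preserves (II). Suppose $g'(y)\neq\phi(f(y))$ for more than $\tau/2$ vertices. Then there are levels $c,c'$ with $\phi(c')\neq\phi(c)$, and a set $B$ of more than $\tau/(2k^2)$ vertices, such that each $y\in B$ has $f(y)=c$, $c'\in L(y)$ and $g'(y)=\phi(c')$. Let $\theta$ be the sign of $\phi(c')-\phi(c)$. If $\theta=1$, the maximum was used for each $y\in B$, and if $\theta=-1$, the minimum was. Either way $\theta w(A,y)\geq-\eps u$, so
\[
\theta w(A,B)\geq-\eps u|B|\geq-2k^2\eps|A||B|\geq-\rho|A||B|.
\]
Lemma~\ref{rect} gives disjoint $A'\subseteq A$ and $B'\subseteq B$ with $\theta w(A',B')>\rho|A||B|$. Move $A'$ to level $b$ and $B'$ to level $c'$; this respects the lists. The last term of (\ref{move}) exceeds $\rho|A||B|$. By (\ref{coarse}) and (\ref{fine}), the two sums together cost at most
\[
2\eps\tau u+2\eps u|B|\leq2\eps(2k^2+1)u|B|\leq(8k^4+4k^2)\eps|A||B|\leq\rho|A||B|.
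\]
The move increases the score, contradicting the optimality of $f$. So (II) is preserved.

It remains to count. The quantity $\sum_x(|L(x)|-1)$ never increases, and is at most $ku$ at the start of a round. A round that ends after Step~2 multiplies it by at most $1-1/(2k^3)$, so there are $O(k^3\log m)$ such rounds. Every other complete round halves a positive $\tau_{ab}$, so there are $O(k^2\log m)$ of those. Each round guesses $O(knq\log q)$ bits. The total is $O(n^5k^8\log(nk)\log m)$ bits, followed by one of at most $k^{4k^2(t+1)}$ completions.

Run the procedure for every sequence of guesses, abandoning any run that empties a list or exceeds the bound on rounds. Every output respects $L_0$, and one of them is $f$. An output of greatest score is therefore optimal.
\end{proof}

For two voters we use a minimum cut, in a network of the kind introduced by Ishikawa (2003).

\begin{proof}[Proof of Theorem \ref{easy}.2]
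Here $w=2P$ for a layer $P$. Let $(x,y)\in P$, so that $w(x,z)\geq w(y,z)$ for every $z$. If $f(x)<f(y)$, exchanging the levels of $x$ and $y$ changes the score by
\[
4+\sum_{z\neq x,y}\big(w(x,z)-w(y,z)\big)\big(\sgn(f(y)-f(z))-\sgn(f(x)-f(z))\big)>0.
\]
So every optimal ordered $k$-partition is \emph{monotone}, meaning that $f(x)\geq f(y)$ for all $(x,y)\in P$. Among monotone assignments, we must minimize the number of pairs in $P$ that share a level.

Take nodes $(x,i)$ for $1\leq i\leq k+1$, with the source side of a cut meaning $f(x)\geq i$. Identify each $(x,1)$ with the source and each $(x,k+1)$ with the sink. Add arcs $(x,i+1)\to(x,i)$ of infinite capacity. For $(x,y)\in P$ and $i\in[k]$, add $(y,i)\to(x,i)$ with infinite capacity and $(y,i)\to(x,i+1)$ with capacity $1$. Finite cuts correspond to monotone assignments, and the last arc is cut exactly when $f(x)=f(y)=i$. To pin $x$ to level $i$, identify $(x,i)$ with the source and $(x,i+1)$ with the sink, discarding pinnings that admit no finite cut.
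\end{proof}

\begin{proof}[Proof of Theorem \ref{easy}.3]
Compute the decomposition, and try all positive class sizes $m_1,\dots,m_k$ with sum $m$. Once the sizes are fixed, the cocyclic part of the score is a sum of one-vertex terms,
\[
\sum_x\Gamma(x)\Big(\sum_{i<f(x)}m_i-\sum_{i>f(x)}m_i\Big).
\]
The cyclic part involves only consecutive vertices of the cycle. Assign levels by dynamic programming, first around the cycle and then through the remaining vertices. A state records the levels of the first and the latest vertex, and the number of vertices placed at each level. There are polynomially many states, and any chosen vertex can be required to take level $k$.
\end{proof}

\section{The Winner Problem for the $(j,k)$-Kemeny Rule}\label{rule}

Zwicker (2018) showed that the rule is tractable when $j=2$ or $k=2$. We can now classify the remaining cases with fixed $k$.

\begin{theorem}\label{class}
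Fix $k\geq3$, and let $j$ be $\LL$ or a fixed integer at least $3$. The winner problem for $(j,k)$-Kemeny is $\PNP$-complete when the number $n$ of voters is unrestricted. For fixed $n$, it is $\PNP$-complete if $j=\LL$ and $n\geq4$ is even, and it is in $P$ in every other case.
\end{theorem}

\begin{proof}
For $j=\LL$, the easy cases follow from Theorem~\ref{easy}. For fixed integers $j$ and $n$, the alternatives fall into at most $j^n$ classes of twins. The score depends only on how many members of each class take each level, and there are polynomially many possibilities.

Scores are integers of absolute value at most $nm^2$. For all such values in parallel, we may ask an $\NP$ oracle whether the value can be reached, and whether it can be reached with the given alternative on top. So the problem is in $\PNP$.

For hardness we use \emph{vertex cover member}: given a graph $\mathcal G$ and a vertex $p$, does some minimum vertex cover contain $p$? Hemaspaandra et al.\ (2005) proved this problem $\PNP$-complete. Build $\mathcal H$ as in the proof of Theorem~\ref{hard}.1, and attach a directed path that starts at $\iota^*$ and runs through $k-1$ new vertices. The path attains its greatest score exactly when it descends from level $k$ to level $1$. By Lemma~\ref{fit}.1, any optimal partition for $\mathcal H$ can be rotated to put $\iota^*$ at level $k$. The optimal partitions of the enlarged digraph therefore restrict to precisely those optimal partitions of $\mathcal H$ with $\iota^*$ on top. By (\ref{member}) and (\ref{spares}), $p^*$ wins if and only if $p$ lies in a minimum vertex cover.

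The arcs of the new path can be added alternately to the two star forests. So twice the enlarged digraph is induced by $n$ linear ballots, for each even $n\geq4$. For an integer $j$, use Zwicker's pair of ballots for each arc $x\to y$:
\[
\{x\}>\{y\}>Q_1>\dots>Q_{j-2}\qquad\text{and}\qquad Q_{j-2}>\dots>Q_1>\{x\}>\{y\}.
\]
Here the $Q_i$ partition the other alternatives; we add isolated vertices if there are too few. The pair gives margin $2$ to $x\to y$ and $0$ to all other pairs.
\end{proof}

\section{Connections: Median Orders, Dense Problems, and Open Questions}\label{conn}

For linear ballots, the total Kemeny distance from the ballots to an ordered partition $f$ is $n\binom m2-v(f)$, where a reversed pair counts $2$ and a pair placed level counts $1$. Our classification therefore also applies, for linear ballots, to the median order with a prescribed number of classes (D'Ambrosio et al., 2019). Romano et al.\ (2026) study that problem through heuristics and integer programming.

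Guessing approximate contributions is a familiar way to attack dense problems (Arora, Karger, and Karpinski, 1999). Step~1 of our algorithm, which fixes the clear-cut choices and continues with the rest, follows an idea used by Giotis and Guruswami (2006) and by Karpinski and Schudy (2009). Those methods give approximation schemes. We obtain an exact optimum because Step~3 makes progress even when few choices are clear-cut. Lemma~\ref{rect} is related to the existence of large homogeneous pairs in semi-algebraic relations (Alon et al., 2005); the direct proof keeps the dependence on $n$ polynomial.

Several questions remain. The exponent in Theorem~\ref{easy}.1 is far too large for practical use, and we have not tried to minimize it. Is there an efficient algorithm for $n=k=3$? For fixed odd $n$, is the problem fixed-parameter tractable in $k$? In the transitive case we have proved only $\NP$-completeness of max $k$-OP, and have not located the winner problem exactly. Finally, the two cycles of Theorem~\ref{hard}.1 cancel on some arcs, and we do not know what happens if they are required to share no edge.

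\section*{References}
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{1pt}}
\small
\item Alon, N., Pach, J., Pinchasi, R., Radoi\v{c}i\'c, R., \& Sharir, M. (2005). Crossing patterns of semi-algebraic sets. \emph{Journal of Combinatorial Theory, Series A}, 111, 310--326.
\item Arora, S., Karger, D., \& Karpinski, M. (1999). Polynomial time approximation schemes for dense instances of NP-hard problems. \emph{Journal of Computer and System Sciences}, 58, 193--210.
\item Bachmeier, G., Brandt, F., Geist, C., Harrenstein, P., Kardel, K., Peters, D., \& Seedig, H.~G. (2019). $k$-Majority digraphs and the hardness of voting with a constant number of voters. \emph{Journal of Computer and System Sciences}, 105, 130--157.
\item Bartholdi, J., Tovey, C.~A., \& Trick, M.~A. (1989). Voting schemes for which it can be difficult to tell who won the election. \emph{Social Choice and Welfare}, 6, 157--165.
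\item Cygan, M., Fomin, F.~V., Kowalik, \L., Lokshtanov, D., Marx, D., Pilipczuk, M., Pilipczuk, M., \& Saurabh, S. (2015). \emph{Parameterized Algorithms}. Springer.
\item D'Ambrosio, A., Iorio, C., Staiano, M., \& Siciliano, R. (2019). Median constrained bucket order rank aggregation. \emph{Computational Statistics}, 34, 787--802.
\item Dwork, C., Kumar, R., Naor, M., \& Sivakumar, D. (2001). Rank aggregation methods for the Web. In \emph{Proceedings of WWW}, 613--622.
\item Giotis, I., \& Guruswami, V. (2006). Correlation clustering with a fixed number of clusters. \emph{Theory of Computing}, 2, 249--266.
\item Hemaspaandra, E., Spakowski, H., \& Vogel, J. (2005). The complexity of Kemeny elections. \emph{Theoretical Computer Science}, 349, 382--391.
\item Ishikawa, H. (2003). Exact optimization for Markov random fields with convex priors. \emph{IEEE Transactions on Pattern Analysis and Machine Intelligence}, 25, 1333--1336.
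\item Karpinski, M., \& Schudy, W. (2009). Linear time approximation schemes for the Gale--Berlekamp game and related minimization problems. In \emph{Proceedings of STOC}. arXiv:0811.3244.
\item Madarasi, P. (2026). The complexity of Kemeny aggregation with three rankings. arXiv:2607.28588.
\item Peters, D. (2026). Kemeny rank aggregation is NP-hard for three voters. arXiv:2607.25540.
\item Romano, M., Coraggio, L., Conversano, C., \& D'Ambrosio, A. (2026). Kemeny median rankings with ties under constraints on the buckets. arXiv:2611.28925.
\item Yannakakis, M. (1978). Node- and edge-deletion NP-complete problems. In \emph{Proceedings of STOC}, 253--264.
\item Zwicker, W.~S. (2018). Cycles and intractability in a large class of aggregation rules. \emph{Journal of Artificial Intelligence Research}, 61, 407--431.
\end{list}

\end{document}
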